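\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Flow polytopes without Gr\"obner bases of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every term order, a Gr\"obner basis of the toric ideal of the Birkhoff polytope $B_n$ contains an element of degree at least $cn^{1/73}$, where $c>0$ is an absolute constant. Thus the toric ideals of flow polytopes, although generated in degree three, do not have Gr\"obner bases of bounded degree. This answers a question of Domokos and Jo\'o, and places the best degree bound for $d$-dimensional flow polytopes between two positive powers of $d$. The proof finds a large minimal non-face in an arbitrary regular triangulation of $B_n$, by means of a random construction and the characters of the symmetric group.
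\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the degrees of Gr\"obner bases for flow polytopes. We write $\mathcal{I}_{\nabla}$ for the toric ideal of a lattice polytope $\nabla$ over an arbitrary field, and $\gamma(\nabla)$ for the least $k$ such that, for some term order, $\mathcal{I}_{\nabla}$ has a Gr\"obner basis in degrees at most $k$. The basic example of a flow polytope is the Birkhoff polytope $B_n$ of doubly stochastic $n\times n$ matrices, which has dimension $(n-1)^2$. Confirming a conjecture of Diaconis and Eriksson \cite{DE}, Yamaguchi, Ogawa and Takemura \cite{YOT} showed that $\mathcal{I}_{B_n}$ needs no generators beyond degree three. Domokos and Jo\'o extended this as follows.

\begin{theorem}[{\cite[Theorem 9.3]{DJ1}}]\label{thm:generators}
Quadratic and cubic binomials generate the toric ideal of every flow polytope.
\end{theorem}

In \cite[Question 1.2 (i)]{DJ2} they asked for the Gr\"obner analogue.

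\begin{question}\label{question}
Is $\gamma(\nabla)\le 3$ for every flow polytope $\nabla$? If this fails, how large can $\gamma(\nabla)$ be?
\end{question}

The answer to the first part is yes for $3\times 3$ transportation polytopes, by work of Haase and Paffenholz \cite{HP}. The main result of \cite{DJ2} is that $\gamma(\nabla)\le 2$ for all flow polytopes of dimension at most four other than $B_3$, while $\gamma(B_3)=3$. In higher dimensions one has the upper bounds $\gamma(\nabla)\le\dim(\nabla)$ from \cite[Proposition 7.4]{DJ2} and $\gamma(B_n)\le n$ from \cite{DE}. Lenz \cite{Lenz} constructed particular term orders for Birkhoff and transportation polytopes whose Gr\"obner bases have high degree. Such examples do not bound $\gamma$ from below, and to our knowledge no flow polytope with $\gamma(\nabla)>3$ was known.

We show that the answer is no, and that no constant can take the place of $3$. More precisely, by Corollary~\ref{cor:main} there is an absolute constant $c>0$ such that
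\[cn^{1/73}\le\gamma(B_n)\le n
\qquad\text{and}\qquad
cd^{1/146}\le\max_{\dim(\nabla)=d}\gamma(\nabla)\le d\]
for $n\ge 3$ and $d\ge 4$, the maximum being taken over flow polytopes. In particular, the bound of \cite{DJ2} cannot be lowered to $d^{o(1)}$. We do not determine the optimal exponents. The lower bounds come from Theorem~\ref{thm:main}, which provides a large minimal non-face in every regular triangulation of $B_n$.

Proposition~\ref{prop:nonface} gives a system of linear inequalities on the heights of certain vertices of $B_n$ that forces a large minimal non-face. These vertices are built from cycles running along a common path. In Sections~\ref{sec:frames} and~\ref{sec:triangulations} we show that, whatever the heights are, a random choice leads to a solution of the system with positive probability. The main tool is Proposition~\ref{prop:thresholds}, which supplies cycles along a prescribed path that hardly change a given list of height differences. Its proof adapts the method by which Kane, Lovett and Rao \cite{KLR} bounded the independence number of the graph of $B_n$. The passage to a pseudorandom subset of a coset and the estimates for hook characters are their ideas.

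We mention finally that a gap between the degrees of generators and of Gr\"obner bases occurs for other toric ideals. Quadratically generated toric ideals with no quadratic Gr\"obner basis go back to Ohsugi and Hibi \cite{OH1}, and matroid base polytopes with no quadratic Gr\"obner basis were recently found in \cite{BCLLM} and \cite{DFMR}. For flow polytopes the gap turns out to be unbounded.

\section{Preliminaries on permutations and triangulations}\label{sec:prel}

\subsection{Cycles.}
Put $[n]=\{1,\dots,n\}$ and $S_n=\Sym([n])$. Permutations are composed from right to left, and $\Sym(X')$ is viewed as a subgroup of $\Sym(X)$ when $X'\subseteq X$. A \emph{cycle} has length at least two, and a \emph{tuple} has distinct entries. A cycle $R$ \emph{passes through} the tuple $(u_1,\dots,u_\ell)$ if it moves every $u_i$, and $R(u_i)=u_{i+1}$ for $i<\ell$. A \emph{random} element of a finite set is uniformly distributed.

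\subsection{Regular triangulations.}
For $\sigma\in S_n$ let $M_\sigma$ be the permutation matrix with ones at the positions $(x,\sigma(x))$. These matrices are the vertices and the only lattice points of $B_n$, and we label them by the permutations. If $R$ and $D$ have disjoint supports, then for all $\alpha\in S_n$
\begin{equation}\label{eq:additive}
M_{\alpha RD}=M_{\alpha R}+M_{\alpha D}-M_\alpha .
\end{equation}

Call $w:S_n\to\mathbb{R}$ \emph{generic} if its values are linearly independent over $\mathbb{Q}$. A \emph{representation} of a matrix is an expression of it as $\sum_\sigma\lambda_\sigma M_\sigma$ with real $\lambda_\sigma\ge 0$, and the \emph{weight} of this representation is $\sum_\sigma\lambda_\sigma w(\sigma)$. A generic $w$ defines a regular triangulation $\Delta_w$ of $B_n$. A set $\mathcal{N}\subseteq S_n$ is a face of $\Delta_w$ if and only if the sum $\sum_{\sigma\in\mathcal{N}}M_\sigma$ is its own unique representation of minimal weight (see \cite[Chapter 8]{St}). Every regular triangulation has this form, because a small perturbation of the heights does not change it. A \emph{minimal non-face} is a non-face all of whose proper subsets are faces.

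\subsection{Averaging operators.}
Inner products and norms of real functions on a finite set are taken with respect to the uniform probability measure. For $S\subseteq X$ and a function $f$ on $\Sym(X)$, let $E_Sf(\sigma)$ be the mean of $f$ over the permutations that agree with $\sigma$ on $S$. The operator $E_S$ is an orthogonal projection. For non-empty $A\subseteq\Sym(X)$ write $\mu(A)=|A|/|X|!$ for its \emph{density}, and put $f_A=\mathbf{1}_A/\mu(A)$. If $f\ge 0$ has mean $1$ and $E_Sf\le\lambda$ everywhere, then $\|E_Sf\|^2\le\lambda$.

We need a variant of Bessel's inequality.

\begin{lemma}\label{lem:bessel}
Let $y$ be a random injection from a set $I$ to a set with $q$ elements, and let $f$ be a real function of $y$. If $Z_1,\dots,Z_N\subseteq I$ are disjoint sets of size $b$, where $2b^2\le q$, then
\[\frac1N\sum_{t=1}^N\Var\mathbb{E}\bigl(f\mid y|_{Z_t}\bigr)\le\Bigl(\frac1N+\frac{2b^2}{q}\Bigr)\Var f.\]
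Consequently, the mean of $\Var\mathbb{E}(f\mid y|_Z)$ over all $b$-element subsets $Z\subseteq I$ is at most $(2b/|I|+2b^2/q)\Var f$.
\end{lemma}

\begin{proof}
We may assume that $f$ has mean zero. Put $f_t=\mathbb{E}(f\mid y|_{Z_t})$. Two independent random $b$-tuples have a common entry with some probability $\rho\le b^2/q\le 1/2$, and this probability is unchanged if one of them is fixed. For $t\ne t'$, the pair $(y|_{Z_t},y|_{Z_{t'}})$ is distributed as two independent tuples conditioned on having no common entry. On independent tuples the product $f_tf_{t'}$ has mean zero. By the Cauchy--Schwarz inequality, the pairs with a common entry contribute at most $\rho\|f_t\|\|f_{t'}\|$ in absolute value to this mean. Hence $|\langle f_t,f_{t'}\rangle|\le 2\rho\|f_t\|\|f_{t'}\|$. With $a=\sum_t\|f_t\|^2$ we obtain
\[a^2=\Bigl\langle f,\sum_tf_t\Bigr\rangle^2\le\|f\|^2\Bigl\|\sum_tf_t\Bigr\|^2\le\|f\|^2(1+2\rho N)a,\]
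which proves the first statement. For the second, average over all families of $\lfloor |I|/b\rfloor$ disjoint sets.
\end{proof}

\subsection{Hook representations.}\label{sec:hooks}
Let $X'\subseteq X$ have $h\ge 3$ elements. The group $\Sym(X')$ acts on functions on $\Sym(X)$ by right translation. For $0\le i\le h-1$ let $\Pi_i$ be the orthogonal projection onto the isotypic component of the partition $(h-i,1^i)$. The corresponding irreducible representation has dimension $d_i=\binom{h-1}{i}$, and $\Pi_0=E_{X\setminus X'}$. Let $Tf(\sigma)$ be the mean of $f(\sigma\zeta)$ over all $h$-cycles $\zeta\in\Sym(X')$. Then
\begin{gather}
T=\sum_{i=0}^{h-1}\frac{(-1)^i}{d_i}\Pi_i,\label{eq:H1}\\
\Pi_{h-1-i}(f)=\sgn\cdot\,\Pi_i(\sgn\cdot f),\label{eq:H2}\\
\sum_{i=0}^{b}\binom{b}{i}\frac{\|\Pi_if\|^2}{d_i}\le
\max_{S\subseteq X',\,|S|=b}\|E_{(X\setminus X')\cup S}f\|^2\qquad(1\le b\le h-1).\label{eq:H3}
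\end{gather}
These follow from standard facts (see \cite{Sagan}, and compare \cite[Section 3]{KLR}). By the Murnaghan--Nakayama rule, the character of $(h-i,1^i)$ takes the value $(-1)^i$ on an $h$-cycle, and all other irreducible characters vanish there. This gives \eqref{eq:H1}. Tensoring with the sign transposes partitions, which gives \eqref{eq:H2}. For \eqref{eq:H3}, the mean over $S$ of the projections $E_{(X\setminus X')\cup S}$ is central in the group algebra of $\Sym(X')$. On an irreducible representation it acts as the dimension of the space of $\Sym(X'\setminus S)$-invariants divided by the total dimension. This scalar is non-negative, and by Young's rule it equals $\binom{b}{i}/d_i$ for $(h-i,1^i)$.

\section{A construction of minimal non-faces}\label{sec:nonfaces}

Fix a generic $w$, a permutation $\alpha\in S_n$, and a tuple $(v_0,\dots,v_{m+1})$ in $[n]$, which we call the \emph{spine}. Take integers $0=j_0<j_1<\dots<j_r=m$ with $r\ge1$, and put $j_{r+1}=m$. Suppose that $D_0,\dots,D_r$ and $R_1,\dots,R_{r+1}$ are cycles such that
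\begin{itemize}
\item $D_i$ passes through $(v_0,\dots,v_{j_i})$ and fixes the rest of the spine;
\item $R_i$ passes through $(v_{j_i+1},\dots,v_{m+1})$ and fixes the rest of the spine;
\item each point outside the spine is moved by at most one of these cycles.
\end{itemize}
Then $R_b$ and $D_i$ have disjoint supports if and only if $i\le b$. For $1\le a<b\le r+1$ set
\[\delta(a,b)=\sum_{i=a}^{b-1}\bigl(\psi_i(R_i)-\psi_i(R_b)\bigr),
\quad\text{where }\psi_i(R)=w(\alpha RD_i)-w(\alpha RD_{i-1}).\]

\begin{proposition}\label{prop:nonface}
Suppose that $\delta(1,r+1)<0$ and that all the other $\delta(a,b)$ are positive. Then $\mathcal{N}=\{\alpha R_iD_{i-1}\mid 1\le i\le r+1\}$ is a minimal non-face of $\Delta_w$ with $r+1$ elements.
\end{proposition}

\begin{proof}
Consider the directed graph formed by the arcs of the cycles $D_i$ and $R_i$. It consists of arcs $v_j\to v_{j+1}$ of the spine and of one \emph{return path} for each cycle. The return path of $D_i$ leads from $v_{j_i}$ to $v_0$, and that of $R_i$ leads from $v_{m+1}$ to $v_{j_i+1}$. Different return paths share no arcs and no inner points. A directed cycle in this graph contains at least one return path, and at most one of each kind. If it contained both kinds, it would run along the whole spine from $v_0$ to $v_{m+1}$, and would therefore leave some $v_{j_i}$ by two different arcs. So the $D_i$ and the $R_i$ are the only directed cycles.

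Let $\sum_\tau\lambda_\tau M_{\alpha\tau}$ be a representation of $M=\sum_{\sigma\in\mathcal{N}}M_\sigma$. If $\lambda_\tau>0$, then for each $x$ we have $\tau(x)=R_iD_{i-1}(x)$ for some $i$. Hence $\tau$ moves both $v_0$ and $v_{m+1}$, and its cycles lie in our graph. It follows that $\tau=R_bD_i$ with $i\le b$. Comparing the entries of $M$ that correspond to the first arcs of the return paths, we see that the numbers $\lambda_{R_bD_i}$, completed by zeros for $i>b$, form a doubly stochastic matrix. By Birkhoff's theorem, our representation is a convex combination of the sums
\[\sum_{b=1}^{r+1}M_{\alpha R_bD_{\kappa(b)}},\]
where $\kappa:\{1,\dots,r+1\}\to\{0,\dots,r\}$ is a bijection with $\kappa(b)\le b$ for all $b$. Conversely, each of these sums represents $M$ by \eqref{eq:additive}.

Such bijections correspond to the partitions of $\{1,\dots,r+1\}$ into intervals: on an interval $[a,b]$ one has $\kappa(i)=i$ for $a\le i<b$, and $\kappa(b)=a-1$. The partition into singletons gives $\mathcal{N}$, and each interval $[a,b]$ with $a<b$ adds $\delta(a,b)$ to the weight. The partition with a single interval shows that $\mathcal{N}$ is a non-face.

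Now let $\mathcal{N}'\subsetneq\mathcal{N}$. Take any representation of $\sum_{\sigma\in\mathcal{N}'}M_\sigma$, and add the matrices of the elements of $\mathcal{N}\setminus\mathcal{N}'$ to it. In the resulting representation of $M$ some $\lambda_{R_iD_{i-1}}$ equals $1$. Hence every $\kappa$ occurring in it has $\kappa(i)=i-1$, and the partition with a single interval does not occur. The weight is therefore at least $\sum_{\sigma\in\mathcal{N}}w(\sigma)$, with equality only if the partition into singletons is the only one that occurs. So $\mathcal{N}'$ is a face.
\end{proof}

\section{Cycles through a prescribed tuple}\label{sec:cycles}

Kane, Lovett and Rao \cite[Section 3]{KLR} proved that a pseudorandom set of permutations contains two elements that differ by a cycle. We need a version in which the starting element and a segment of the cycle are prescribed.

\begin{lemma}\label{lem:cycle}
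Let $0<\varepsilon<1$, and let $\ell,s$ be positive integers with $s\ge 64(\ell+1)/\varepsilon^3$ and $|X|\ge(\ell+1)s$. Suppose that all elements of $A\subseteq\Sym(X)$ have the same sign, that $\mu(A)\ge 2^{-s/4}$, and that
\begin{equation}\label{eq:spread}
E_Sf_A\le 2\quad\text{whenever }|S|\le s.
\end{equation}
Let $A'\subseteq A$ satisfy $|A'|\ge\varepsilon|A|$. Choose $\sigma\in A$ and an $\ell$-tuple $u$ in $X$ independently at random. Then with probability at least $1-2\varepsilon$ there is a cycle $R$ passing through $u$ with $\sigma R\in A'$.
\end{lemma}

\begin{proof}
Extend $u=(u_1,\dots,u_\ell)$ by a further random point $u_0$, and put $Z=\{u_0,\dots,u_\ell\}$. For $|S|=s$ the function $E_Sf_{A'}$ depends only on the restriction of a permutation to $S$, and has variance at most $2/\varepsilon$. Applying Lemma~\ref{lem:bessel} to it and averaging over $S$, we get
\[\mathbb{E}\,\|E_Zf_{A'}-1\|^2\le\frac{4(\ell+1)}{s}\cdot\frac{2}{\varepsilon}\le\frac{\varepsilon^2}{8}.\]
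So with probability at least $1-\varepsilon$ we have $\|E_Zf_{A'}-1\|^2\le\varepsilon/8$. Fix $u_0,\dots,u_\ell$ with this property, and let $A_0$ be the set of those $\sigma\in A$ for which the required cycle does not exist. It suffices to derive a contradiction from $|A_0|\ge\varepsilon|A|$.

Let $\pi$ be the cyclic permutation $(u_1\,\cdots\,u_\ell)$, which is the identity if $\ell=1$. Take for $X'$ one of the sets $X\setminus\{u_2,\dots,u_\ell\}$ and $X\setminus\{u_0,u_2,\dots,u_\ell\}$, chosen so that $h=|X'|$ satisfies $(-1)^{h-1}=\sgn\pi$. For every $h$-cycle $\zeta\in\Sym(X')$, the product $\zeta\pi$ is a cycle passing through $u$. Put $f=f_{A_0}$ and $f'(\sigma)=f_{A'}(\sigma\pi)$. In the notation of Section~\ref{sec:hooks} we then have $\langle f,Tf'\rangle=0$.

Each of $f$ and $f'$ is supported on permutations of one sign, and the product of these two signs is $(-1)^{h-1}$. By \eqref{eq:H2}, the terms of \eqref{eq:H1} with indices $i$ and $h-1-i$ contribute equally to $\langle f,Tf'\rangle$. Hence
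\begin{equation}\label{eq:compare}
\langle\Pi_0f,\Pi_0f'\rangle\le\sum_{1\le i\le(h-1)/2}\frac{\|\Pi_if\|\,\|\Pi_if'\|}{d_i}.
\end{equation}
For $|S|\le s$, both $E_Sf$ and $E_Sf'$ are at most $2/\varepsilon$. Since $X\setminus X'\subseteq Z=\pi(Z)$, we also have $\|\Pi_0f'-1\|^2\le\varepsilon/8$. The left side of \eqref{eq:compare} is thus at least
\[1-\|\Pi_0f\|\,\|\Pi_0f'-1\|\ge 1/2.\]

To bound the right side, put $b=s-\ell-1\ge s/2$. By \eqref{eq:H3},
\[\sum_{1\le i<b}\frac{\|\Pi_if\|^2}{d_i}\le\frac{2}{\varepsilon b}\le\frac{4}{\varepsilon s}.\]
For $b\le i\le(h-1)/2$ we have $d_i\ge 2^i\ge 2^{s/2}$, so
\[\sum_{b\le i\le(h-1)/2}\frac{\|\Pi_if\|^2}{d_i}\le 2^{-s/2}\|f\|^2\le\frac{2^{-s/4}}{\varepsilon}\le\frac{4}{\varepsilon s}.\]
The same estimates hold for $f'$. By the Cauchy--Schwarz inequality the right side of \eqref{eq:compare} is at most $8/(\varepsilon s)<1/2$, a contradiction.
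\end{proof}

From now on $m$ is a sufficiently large integer. We want cycles that preserve a coloring and give prescribed comparisons between the values of several functions. These comparisons will be made through thresholds, each of which depends only on an initial part of the data.

\begin{definition}\label{def:thresholds}
Let $\chi_1,\dots,\chi_N$ be colorings of $\Sym(X)$, each refining the previous one, and let $\varphi_1,\dots,\varphi_N$ be injective real functions on $\Sym(X)$. For $\sigma\in\Sym(X)$ we define $\theta_1(\sigma),\dots,\theta_N(\sigma)$ recursively. A cycle $R\in\Sym(X)$ is \emph{$t$-admissible} for $\sigma$ if
\[\chi_t(\sigma R)=\chi_t(\sigma)\quad\text{and}\quad\varphi_{t'}(\sigma R)<\theta_{t'}(\sigma)\text{ for all }t'<t.\]
The \emph{threshold} $\theta_t(\sigma)$ is the largest real number $\theta$ with the following property: for a proportion at least $1-m^{-4}$ of the $m$-tuples in $X$, some $t$-admissible cycle $R$ with $\varphi_t(\sigma R)\ge\theta$ passes through the tuple. If there is no such number, then $\theta_t(\sigma)=-\infty$.
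\end{definition}

The definition uses only right multiplication. Therefore it applies equally to a left coset of $\Sym(X)$ in a larger symmetric group, and so does the next statement.

\begin{proposition}\label{prop:thresholds}
Suppose that $|X|=m^{33}$, that $N\le m^2$, and that $\chi_N$ uses at most $2^{m^2/2}$ colors. Then for a proportion at least $1-m^{-4}$ of the elements $\sigma\in\Sym(X)$, all the thresholds $\theta_t(\sigma)$ are finite.
\end{proposition}

\begin{proof}
Suppose not. Then there is a set $A$ of density at least $2^{-m^2}$ on which $\chi_N$ and the sign are constant, and each of whose elements has an infinite threshold. Put $\ell=m$, $\varepsilon=m^{-7}$ and $s=m^{23}$.

If \eqref{eq:spread} fails, we can prescribe the values of a permutation at no more than $s$ points so that the relative density of $A$ more than doubles. Replace $A$ by its intersection with this coset, and repeat. The process stops after at most $m^2$ steps. At that point $A$ lies in a left coset of $\Sym(X\setminus Y)$ with $|Y|\le m^{25}$, and after a left translation it satisfies the hypotheses of Lemma~\ref{lem:cycle} on $X\setminus Y$.

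For $t=1,\dots,N$ let $A_t$ consist of the $\lfloor|A|/N\rfloor$ elements of $A\setminus(A_1\cup\dots\cup A_{t-1})$ on which $\varphi_t$ is largest, and let $a_t$ be the minimum of $\varphi_t$ on $A_t$. Then $|A_t|\ge\varepsilon|A|$, and $\varphi_{t'}<a_{t'}$ on $A_t$ whenever $t'<t$.

A random $m$-tuple in $X$ meets $Y$ with probability at most $m|Y|/|X|\le\varepsilon$. For $\sigma\in A$ let $e_t(\sigma)$ be the proportion of the $m$-tuples in $X$ through which no cycle $R$ with $\sigma R\in A_t$ passes. By Lemma~\ref{lem:cycle}, the mean of $e_t$ on $A$ is at most $3\varepsilon$. As $3\varepsilon N\le m^{-4}$, some $\sigma\in A$ has $e_t(\sigma)\le m^{-4}$ for all $t$.

For this $\sigma$ we get $\theta_t(\sigma)\ge a_t$ by induction on $t$. Indeed, if this holds for all $t'<t$, then every cycle $R$ with $\sigma R\in A_t$ is $t$-admissible and satisfies $\varphi_t(\sigma R)\ge a_t$. So all thresholds of $\sigma$ are finite, contrary to the choice of $A$.
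\end{proof}

\section{Random frames}\label{sec:frames}

Choose a prime $p$ with $m^{73}\le p\le 2m^{73}$, and put $n=p+2m^{34}$. Fix a generic $w:S_n\to\mathbb{R}$. All asymptotic estimates below refer to $m\to\infty$ and are uniform in $w$.

\begin{definition}
A \emph{frame} consists of
\begin{itemize}
\item a set $V\subseteq[n]$ of size $2m^{34}$, and a $p$-cycle $g$ on $[n]\setminus V$;
\item a spine $(v_0,\dots,v_{m+1})$ with $v_0,\dots,v_m\in V$ and $v_{m+1}\notin V$;
\item cycles $C_0,\dots,C_m,C^*\in\Sym(V)$ of length $m^2$, where $C_j$ passes through $(v_0,\dots,v_j)$ and fixes the rest of the spine, and $C^*$ fixes the whole spine;
\item sets $X_1,\dots,X_m\subseteq V\cup\{v_{m+1}\}$ of size $m^{33}$, each containing the spine.
\end{itemize}
We require that every point outside the spine belongs to at most one of the sets $X_1,\dots,X_m$ and the supports of $C_0,\dots,C_m,C^*$.
\end{definition}

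Frames exist for large $m$, and $S_n$ permutes them transitively by relabeling the points. Choose a frame, a permutation $\alpha_0\in S_n$, and residues $x_1,\dots,x_4$ modulo $p$, all independently at random. Put
\[\alpha_k=\alpha_0g^{x_k}\qquad(k=1,2,3,4).\]
Note that $\alpha_2$ is uniformly distributed and independent of the frame. In Proposition~\ref{prop:nonface} we shall take $\alpha=\alpha_2$ and $\alpha R_{r+1}=\alpha_4$. The $D_i$ will be selected from the $C_j$, and $R_1,\dots,R_r$ will be found in the groups $\Sym(X_\nu)$. The permutations $\alpha_1$, $\alpha_3$ and $C^*$ serve only for comparison.

For a cycle $C$ and $\sigma\in S_n$ set
\[F_C(\sigma)=w(\sigma C)-w(\sigma C^*),\qquad F_j=F_{C_j}.\]
As $w$ is generic, the functions $F_j$ and $F_j-F_i$ ($i\ne j$) are injective. Let $U_j$ be the union of the supports of $C_j$ and $C^*$. Order each left coset of $\Sym([n]\setminus U_j)$ by the values of $F_j$, and cut it into $m^5$ intervals of equal size. We call these intervals the \emph{$j$-buckets}. They depend on the frame only through $C_j$ and $C^*$.

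\subsection{Cycles that preserve buckets.}

\begin{lemma}\label{lem:twins}
With probability $1-o(1)$ there are cycles $R^\nu_{ij}\in\Sym(X_\nu)$ and real numbers $\theta^\nu_{ij}$, for $1\le\nu\le m$ and $0\le i<j\le m$, such that
\begin{itemize}
\item[(i)] $R^\nu_{ij}$ passes through $(v_{j+1},\dots,v_{m+1})$ and fixes $v_0,\dots,v_j$;
\item[(ii)] $\alpha_2R^\nu_{ij}$ lies in the $l$-bucket of $\alpha_2$ for all $l\le j$;
\item[(iii)] $(F_j-F_i)(\alpha_2R^\nu_{ij})\ge\theta^\nu_{ij}>(F_j-F_i)(\alpha_2R^\nu_{i'j'})$ whenever $j<j'$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\nu$, and number the pairs $(i,j)$ by $t=1,\dots,N$ in such a way that $j$ does not decrease. Thus $N\le m^2$. If $t$ is the number of $(i,j)$, put $\varphi_t=F_j-F_i$, and let $\chi_t(\sigma)$ be the list of the $l$-buckets of $\sigma$ for $l\le j$. On the coset $\alpha_2\Sym(X_\nu)$, this list is determined by $\sigma(v_0),\dots,\sigma(v_j)$ and by the positions of the buckets in their cosets. So there are at most $m^{38(m+1)}\le 2^{m^2/2}$ colors. Given the frame and this coset, $\alpha_2$ is a random element of the coset. By Proposition~\ref{prop:thresholds}, all the numbers $\theta^\nu_{ij}=\theta_t(\alpha_2)$ are finite with probability at least $1-m^{-4}$.

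Now fix also the pair $(i,j)$, and condition on
\[\alpha_2,\quad X_\nu,\quad C^*,\quad C_0,\dots,C_j,\quad v_0,\dots,v_j.\]
These data determine $\theta_t(\alpha_2)$ and the $t$-admissible cycles. By the symmetry of the frame, $(v_{j+1},\dots,v_{m+1})$ is still a random tuple in $X_\nu\setminus\{v_0,\dots,v_j\}$. Its length $m+1-j$ is at most $m$.

Suppose that $\theta_t(\alpha_2)$ is finite, and consider the $t$-admissible cycles $R$ with $\varphi_t(\alpha_2R)\ge\theta_t(\alpha_2)$. A cycle passing through a tuple passes through its final segments. Hence these cycles pass through a proportion at least $1-m^{-4}$ of all $(m+1-j)$-tuples in $X_\nu$. They fix $v_0,\dots,v_j$, because permutations in the same $l$-bucket agree on $U_l$. So the proportion is at least as large among the tuples that avoid $v_0,\dots,v_j$. Therefore, with conditional probability at least $1-m^{-4}$, one of these cycles passes through $(v_{j+1},\dots,v_{m+1})$. We take it as $R^\nu_{ij}$.

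Properties (ii) and (iii) follow from this choice and from admissibility. The total probability of failure is at most $m(N+1)m^{-4}=o(1)$.
\end{proof}

\subsection{The width of the buckets.}

\begin{lemma}\label{lem:narrow}
With probability $1-o(1)$ the following holds for every $j$ such that $F_j(\alpha_1)>F_j(\alpha_2)>F_j(\alpha_3)$. The values of $F_j$ on the $j$-bucket of $\alpha_2$ lie strictly between $F_j(\alpha_3)$ and $F_j(\alpha_1)$, and any two of them differ by at most $(F_j(\alpha_1)-F_j(\alpha_3))/m$.
\end{lemma}

\begin{proof}
Fix $j$. We first show that $\alpha_0$ and $\alpha_0g$ lie in the same $j$-bucket with probability $O(m^{-5})$. Put $X=[n]\setminus U_j$. Condition on $C_j$, $C^*$ and the coset $\alpha_0\Sym(X)$, and identify this coset with $\Sym(X)$ by a left translation. Then $Z=V\setminus U_j$ is a random subset of $X$ of size $2m^{34}-2m^2$, and $g$ is a random $p$-cycle on $X'=X\setminus Z$.

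Let $f$ be the indicator function of a bucket. By \eqref{eq:H2} we have $|\Pi_{p-1}f|\le\Pi_0f=E_Zf$, so \eqref{eq:H1} gives
\[\langle f,Tf\rangle\le 2\|E_Zf\|^2+\frac{\|f\|^2}{p-1}.\]
Both the mean of $f$ and $\|f\|^2$ equal $m^{-5}$, and $|Z|^2/|X|=O(m^{-5})$. By Lemma~\ref{lem:bessel}, the mean of the right side over $Z$ is $O(m^{-10})$. Summing over the $m^5$ buckets proves the claim.

Now fix the frame and $\alpha_0$. The $p$ permutations $\alpha_0g^x$ lie in one coset of $\Sym(X)$. Let $\rho$ be the probability that two of them, chosen independently, lie in the same $j$-bucket. Then each bucket contains a proportion at most $\sqrt\rho$ of them.

The bucket of $\alpha_2$ contains $\alpha_1$ or $\alpha_3$ with probability at most $2\rho$. If it contains neither, and $F_j(\alpha_1)>F_j(\alpha_2)>F_j(\alpha_3)$, then its values lie in the open interval $(F_j(\alpha_3),F_j(\alpha_1))$. Given $\alpha_1$ and $\alpha_3$, fewer than $m$ buckets of the coset have their values inside this interval and spread over more than $1/m$ of its length. So the statement fails for $j$ with probability at most $2\rho+m\sqrt\rho$.

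Finally we average over the frame and $\alpha_0$. Since $p$ is prime, for $x\ne x'$ the pair $(\alpha_0g^x,g^{x'-x})$ has the same distribution as $(\alpha_0,g)$, given $C_j$ and $C^*$. By the claim, $\mathbb{E}\rho\le 1/p+O(m^{-5})$. Hence the probability of failure is $O(m^{-3/2})$ for each $j$, and $O(m^{-1/2})$ in total.
\end{proof}

\subsection{Comparison of the cycles $C_j$.}
For a real matrix $W$ write
\[W[k,k';l,l']=W_{kl'}+W_{k'l}-W_{kl}-W_{k'l'}.\]
We have $W[k,k';l,l'']=W[k,k';l,l']+W[k,k';l',l'']$. Call $W$ \emph{steep} if $W[k,k';l,l']>0$ for all $k<k'$ and $l<l'$, and
\[W[k',k'';l',l'']>2W[k,k';l,l']\qquad\text{for all }k<k'<k'',\ l<l'<l''.\]

\begin{lemma}\label{lem:ramsey}
There is a constant $N_0$ with the following property. If $W$ is an $N_0\times N_0$ matrix whose entries are linearly independent over $\mathbb{Q}$, then some four rows and six columns of $W$, suitably ordered, form a steep matrix.
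\end{lemma}

\begin{proof}
We use the product Ramsey theorem \cite[Section 5.1]{GRS}: given $a$ and $b$, if the $a\times a$ submatrices of a large enough square matrix are colored with two colors, then some $b\times b$ submatrix has all its $a\times a$ submatrices of one color.

First color the $2\times2$ submatrices by the sign of $W[k,k';l,l']$, which is non-zero. Reversing the order of the columns if necessary, we find a large submatrix on which this sign is positive. Color its $3\times3$ submatrices according to whether
\[W[k',k'';l',l'']\ge W[k,k';l,l'].\]
Reversing both rows and columns keeps the signs and interchanges the two sides. So we find a $4\times11$ submatrix on which this inequality always holds. Delete its second, fourth, \dots, tenth columns. If $l<l'<l''$ are remaining columns, there is a deleted column $e$ between $l'$ and $l''$, and
\begin{align*}
W[k',k'';l',l'']&=W[k',k'';l',e]+W[k',k'';e,l'']\\
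&\ge W[k,k';l,l']+W[k,k';l,e]>2W[k,k';l,l'].\qedhere
\end{align*}
\end{proof}

For a cycle $C$ put $P(C)=F_C(\alpha_3)-F_C(\alpha_4)$ and $Q(C)=F_C(\alpha_1)-F_C(\alpha_3)$. Write $P_j=P(C_j)$ and $Q_j=Q(C_j)$.

\begin{lemma}\label{lem:columns}
There is an absolute constant $c_1>0$ such that, with probability at least $c_1$, some set $J\subseteq\{1,\dots,m-1\}$ with $|J|\ge c_1m$ has the following properties, where $\overline{Q}=\max_{j\in J}Q_j$:
\begin{itemize}
\item[(i)] $F_j(\alpha_1)>F_j(\alpha_2)>F_j(\alpha_3)$ for all $j\in J\cup\{0,m\}$;
\item[(ii)] $P_m>P_j+2\overline{Q}$ for all $j\in J$;
\item[(iii)] $P_0>P_m+Q_m+\overline{Q}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of cycles of length $m^2$ in $\Sym(V)$. Put $G_1=C^*$, and take five further independent random elements $G_2,\dots,G_6$ of $\Omega$. Consider the $4\times6$ matrix $W_{kl}=w(\alpha_kG_l)$. Given $V$, $g$ and $\alpha_0$, its rows are labeled by independent random permutations $\alpha_0g^x$, and its columns by independent random elements of $\Omega$.

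If we sample $N_0$ labels of each kind, then with probability at least $1/2$ they are distinct. In that case the $N_0^2$ products are distinct too, and Lemma~\ref{lem:ramsey} applies. All ordered $4\times6$ submatrices of the sampled matrix have the same distribution as $W$. Hence $W$ is steep with probability at least $c_0=1/(2N_0^{10})$.

Among the cycles $C\in\Omega$ with $F_C(\alpha_1)>F_C(\alpha_2)>F_C(\alpha_3)$, define three subsets by the conditions
\begin{align*}
\Omega_2:&\quad P(C)\le P(G_3),\qquad Q(C)\le Q(G_3);\\
\Omega_4:&\quad P(G_3)+2Q(G_3)<P(C)\le P(G_5),\qquad Q(C)\le Q(G_5);\\
\Omega_6:&\quad P(C)>P(G_5)+Q(G_5)+Q(G_3).
\end{align*}
We have $F_{G_l}(\alpha_k)-F_{G_l}(\alpha_{k'})=W[k,k';1,l]$. So if $W$ is steep, then $P(G_l)$ and $Q(G_l)$ increase with $l$, and for $2\le l\le5$
\[P(G_{l+1})-P(G_l)=W[3,4;l,l+1]>2W[1,3;1,l]=2Q(G_l).\]
Thus steepness implies $G_l\in\Omega_l$ for $l=2,4,6$. The sets $\Omega_l$ do not depend on $G_2,G_4,G_6$. Writing $\omega_l=|\Omega_l|/|\Omega|$, we conclude that $\mathbb{E}(\omega_2\omega_4\omega_6)\ge c_0$.

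Next we replace $G_2,G_4,G_6$ by cycles of the frame. Condition on $V$, $g$, $\alpha_0$, the $x_k$, and $C^*,G_3,G_5$. We claim that, uniformly in $0<j<m$,
\begin{equation}\label{eq:independent}
\Pr(C_j\in\Omega_2,\ C_m\in\Omega_4,\ C_0\in\Omega_6)=\omega_2\omega_4\omega_6+o(1).
\end{equation}
Consider the following simpler experiment. Choose a random tuple $(v_0,\dots,v_m)$ in $V$, and then choose $C_0,C_j,C_m$ independently at random among the elements of $\Omega$ that pass through the appropriate initial segment. The disjointness conditions of a frame hold with probability $1-O(m^4/|V|)$, and conditioning on them gives the true distribution. So it suffices to prove \eqref{eq:independent} for the simpler experiment.

Write a random element of $\Omega$ as $(y_1\,\cdots\,y_{m^2})$, where $y$ is a random injection. The indicator function of $\Omega_l$ is invariant under rotation of the $m^2$ positions. These positions contain $m-1$ disjoint arcs of any given length up to $m+1$. By Lemma~\ref{lem:bessel}, the conditional probability of each of the three events in \eqref{eq:independent}, given $(v_0,\dots,v_m)$, has variance $O(1/m)$. Its mean is the corresponding $\omega_l$. The three events are conditionally independent, so \eqref{eq:independent} follows.

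Let $J$ be the set of those $j$ for which the event in \eqref{eq:independent} occurs. Then $\mathbb{E}|J|\ge(c_0-o(1))m$ and $|J|\le m$. Hence $|J|\ge c_0m/3$ with probability at least $c_0/3$. Properties (i)--(iii) follow from the definition of the $\Omega_l$.
\end{proof}

\section{Triangulations}\label{sec:triangulations}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for all $n\ge3$, every regular triangulation of $B_n$ has a minimal non-face with at least $cn^{1/73}$ elements.
\end{theorem}

\begin{proof}
Write the triangulation as $\Delta_w$ with $w$ generic. Assume first that $n=p+2m^{34}$ as in Section~\ref{sec:frames}. For large $m$, with positive probability the conclusions of Lemmas~\ref{lem:twins}, \ref{lem:narrow} and~\ref{lem:columns} all hold and $x_2\ne x_4$. Fix such an outcome. List $J\cup\{0,m\}$ as $0=j_0<\dots<j_r=m$, so that $c_1m<r\le m$. Put
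\[\alpha=\alpha_2,\qquad D_i=C_{j_i},\qquad R_{r+1}=g^{x_4-x_2}.\]
Since $p$ is prime, $R_{r+1}$ is a cycle with support $[n]\setminus V$. Moreover $\alpha R_{r+1}=\alpha_4$.

For $i=1,\dots,r$ in turn, choose $\nu_i\in[m]\setminus\{\nu_1,\dots,\nu_{i-1}\}$ so that $\theta^{\nu_i}_{j_{i-1}j_i}$ is as large as possible, and put $R_i=R^{\nu_i}_{j_{i-1}j_i}$. The $\nu_i$ are distinct, so by Lemma~\ref{lem:twins} (i) our cycles satisfy the assumptions of Section~\ref{sec:nonfaces}. We verify the inequalities of Proposition~\ref{prop:nonface}, noting that $\psi_i(R)=(F_{j_i}-F_{j_{i-1}})(\alpha R)$.

For $1\le i<b\le r$, Lemma~\ref{lem:twins} (iii) and the choice of $\nu_i$ give
\[\psi_i(R_i)\ge\theta^{\nu_i}_{j_{i-1}j_i}\ge\theta^{\nu_b}_{j_{i-1}j_i}>\psi_i(R_b).\]
Hence $\delta(a,b)>0$ whenever $b\le r$.

To treat $\delta(a,r+1)$, put $H_i(b)=F_{j_i}(\alpha R_b)-F_{j_i}(\alpha_4)$ for $1\le b\le r$ and $0\le i\le b$. By Lemma~\ref{lem:twins} (ii), the permutation $\alpha R_b$ lies in the $j_i$-bucket of $\alpha_2$. So Lemma~\ref{lem:columns} (i) and Lemma~\ref{lem:narrow} yield
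\[P_{j_i}<H_i(b)<P_{j_i}+Q_{j_i},\qquad|H_i(b)-H_i(b')|\le Q_{j_i}/m.\]
Now
\begin{align*}
\delta(a,r+1)&=\sum_{i=a}^r\bigl(H_i(i)-H_{i-1}(i)\bigr)\\
&=H_r(r)-H_{a-1}(a)+\sum_{i=a}^{r-1}\bigl(H_i(i)-H_i(i+1)\bigr).
\end{align*}
The last sum has fewer than $m$ terms, and $j_i\in J$ in each of them. Its absolute value is therefore at most $\overline{Q}$. For $2\le a\le r$ we have $j_{a-1}\in J$, and Lemma~\ref{lem:columns} (ii) gives
\[\delta(a,r+1)>P_m-P_{j_{a-1}}-2\overline{Q}>0.\]
For $a=1$, Lemma~\ref{lem:columns} (iii) gives
\[\delta(1,r+1)<P_m+Q_m-P_0+\overline{Q}<0.\]
By Proposition~\ref{prop:nonface}, $\Delta_w$ has a minimal non-face with $r+1>c_1m$ elements.

For an arbitrary large $n$ take $m=\lfloor(n/3)^{1/73}\rfloor$. Then $n'=p+2m^{34}\le n$, so $B_{n'}$ is a face of $B_n$. The triangulation restricts to a regular triangulation of this face, and the minimal non-faces of the restriction are minimal non-faces of $\Delta_w$. The finitely many remaining values of $n$ are covered by decreasing $c$, because $B_n$ is not a simplex for $n\ge3$.
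\end{proof}

\section{Consequences for toric ideals}\label{sec:ideals}

\begin{corollary}\label{cor:main}
Let $c$ be the constant from Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] For $n\ge3$ and any term order, every Gr\"obner basis of $\mathcal{I}_{B_n}$ has an element of degree at least $cn^{1/73}$. Thus $cn^{1/73}\le\gamma(B_n)\le n$.
\item[(ii)] For $d\ge4$, the maximum of $\gamma(\nabla)$ over all $d$-dimensional flow polytopes lies between $cd^{1/146}$ and $d$.
\end{itemize}
In particular, the first part of Question~\ref{question} has a negative answer.
\end{corollary}

\begin{proof}
The upper bounds are those of \cite{DE} and \cite[Proposition 7.4]{DJ2}. For the lower bounds, let $\nabla$ be a lattice polytope that has $B_n$ as a face, and fix a term order. By \cite[Proposition 1.11 and Theorem 8.3]{St}, the radical of the initial ideal of $\mathcal{I}_\nabla$ is the Stanley--Reisner ideal of a regular triangulation of $\nabla$. Applying Theorem~\ref{thm:main} to its restriction to $B_n$, we obtain a minimal non-face $\mathcal{N}$ with at least $cn^{1/73}$ elements.

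Some power of the product of the variables in $\mathcal{N}$ lies in the initial ideal. Hence any Gr\"obner basis has an element whose leading monomial is supported in $\mathcal{N}$. The support of this monomial is a non-face, so it equals $\mathcal{N}$, and the degree is at least $|\mathcal{N}|$.

Taking $\nabla=B_n$ proves (i). For (ii) put $n=\lfloor\sqrt d\rfloor+1$ and take $\nabla=B_n\times[0,1]^{d-(n-1)^2}$. This is a product of flow polytopes, hence a flow polytope, and it has dimension $d$.
\end{proof}

\begin{remark}
(i) The non-face of Proposition~\ref{prop:nonface} lies in the face of $B_n$ with vertices $\alpha R_bD_i$, $i\le b$. The toric ideal of this face is that of a bipartite graph in which every cycle of length at least six has a chord, so it has a quadratic Gr\"obner basis by \cite{OH2}. Thus each of these faces has a quadratic Gr\"obner basis for a suitable term order, but no term order on $B_n$ gives low degree on all of them at once.

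(ii) The exponent $1/73$ results from generous choices of the parameters. The argument does not decide whether $\gamma(B_n)$ grows linearly in $n$, or whether the maximum in Corollary~\ref{cor:main} (ii) grows linearly in $d$. Nor does it identify the smallest dimension in which a flow polytope without a cubic Gr\"obner basis exists. By \cite{DJ2}, that dimension is at least five.
\end{remark}

\end{document}
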